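# There Is No Universal Gate Set for Higher-Order Unitary Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every multilinear map is a proof of the linear $\odot$-calculus, and one would like typing rules that keep exactly the unitary ones. We prove that no such rules exist, if they treat first-order unitary gates as interchangeable. With finitely many higher-order primitives, some unitary proof cannot even be approximated. With countably many, some unitary proof of one fixed second-order proposition is missed. In particular, some unitary process is neither a routed circuit of unitaries nor a limit of such circuits. This refutes the unitary form of a conjecture of Vanrietvelde, Ormrod, Kristjánsson, and Barrett. These results follow from a universality theorem: unitarity can force arbitrary polynomial equations on an open set of second-order proofs.

**Keywords:** Lambda calculus, Type theory, Quantum control, Unitarity, Indefinite causal order

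## 1. Introduction

Is there a logic whose proofs are exactly the unitary quantum programs?

Díaz-Caro and Dowek [1] showed that the proofs of a propositional logic with a connective $\odot$ and scalars form the core of a quantum programming language. Every matrix is such a proof, and their paper closes on the problems of linearity and unitarity. Linearity was then obtained by moving to linear logic [2]. Unitarity is easy for programs that map qubits to qubits: it is enough to admit each unitary matrix as a gate.

But a logic with implication also has proofs that take gates as arguments. The quantum switch [3], for instance, applies two unknown gates in an order controlled by a qubit. One may hope that a few such primitives, together with the first-order gates, generate all the higher-order unitary programs, just as a few kinds of gates generate all the unitary matrices [4]. For programs with two gate arguments, this is true [5, 6]. We prove that it is false in general, whatever primitives are chosen.

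More precisely, we consider the sound typing disciplines that accept any unitary gate wherever they accept one of the same size (Section 2). We obtain three results.

- There is a number $n$ such that every discipline with finitely many primitives misses an open set of unitary programs with $n$ gate arguments (Theorem 6.2).
- There is a second-order proposition of which every discipline with countably many primitives misses a unitary proof (Theorem 6.3).
- Routed circuits of unitaries [7], which include processes violating causal inequalities, are not dense in the unitary processes (Corollary 6.4).

The proof attaches to each pair of arguments a projector, which tells in which states the first is called before the second. Transitivity of this order survives small perturbations of the program (Section 3). We then build a program whose unitarity rests on a prescribed pattern of zeros in a matrix, and show that all nearby unitary programs have the same pattern (Section 4). Patterns of zeros express arbitrary equations (Section 5). Finally, the programs of a discipline come in rationally parametrized families, and such families cannot reach the solutions of all equations (Section 6).

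## 2. Unitarity and typing

### 2.1. Unitary proofs

We use the measurement-free fragment of the linear $\odot$-calculus [2], with complex scalars. Its propositions and proofs are

$$A = \top \mid A \multimap A \mid A \odot A$$

$$t = x \mid t + t \mid a \bullet t \mid a.\star \mid \delta_\top(t,t) \mid \lambda x.t \mid t\,t \mid [t,t] \mid \delta_\odot^1(t,x.t) \mid \delta_\odot^2(t,x.t).$$

The premises of a sum or of a $\odot$-introduction share their context, and those of an elimination split it. We interpret $\top$ as $\mathbb C$, $\odot$ as the direct sum, and $\multimap$ as the space of linear maps. Then $+$ and $\bullet$ are the vector operations, $a.\star$ is the number $a$, $\delta_\top$ multiplies a vector by a number, and $\delta_\odot^1,\delta_\odot^2$ are the projections.

Let $\mathcal Q^{\otimes 0}=\top$, $\mathcal Q^{\otimes m+1}=\mathcal Q^{\otimes m}\odot\mathcal Q^{\otimes m}$, and $\mathcal Q=\mathcal Q^{\otimes 1}$. We are interested in the propositions

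$$T_{n,m}=\underbrace{(\mathcal Q\multimap\mathcal Q)\multimap\cdots\multimap(\mathcal Q\multimap\mathcal Q)}_{n}\multimap\mathcal Q^{\otimes m}\multimap\mathcal Q^{\otimes m}.$$

A closed proof of $T_{n,m}$ denotes an $n$-linear map $F$ from $2\times2$ matrices to operators on $H=\mathbb C^{2^m}$. We call its arguments *slots*, and its coordinates in the canonical bases its *coefficients*.

An argument may also act on a private auxiliary system. For operators $U_x=\sum_{a,b}|a\rangle\langle b|\otimes U_x^{ab}$ on $\mathbb C^2\otimes\mathbb C^{d_x}$, we let

$$F(U_1,\dots,U_n)=\sum F(|a_1\rangle\langle b_1|,\dots,|a_n\rangle\langle b_n|)\otimes U_1^{a_1b_1}\otimes\dots\otimes U_n^{a_nb_n}.$$

**Definition 2.1 (Unitary process).** The map $F$ is a *unitary process* if $F(U_1,\dots,U_n)$ is unitary for all $d_1,\dots,d_n$ and all unitary $U_1,\dots,U_n$. We write $\mathcal U_{n,m}$ for the set of these maps, with the Euclidean topology. A proof is *unitary* if it denotes a unitary process.

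These maps are also known as pure processes [8] and pure superchannels [6]. Filling some slots of a unitary process with unitary matrices yields a unitary process.

### 2.2. Typing disciplines

**Definition 2.2 (Discipline).** A *scheme* is a closed proof in which each scalar is one of the following:

- a complex number, called a *constant*;
- an entry of one of finitely many square matrix variables, called *gates*;
- the conjugate of such an entry.

An *instance* of a scheme is obtained by giving unitary values to its gates.

A *discipline* is a set of schemes. Its *field* is generated by $i$, the constants of its schemes, and their conjugates. Its *programs* are the denotations of the instances of its schemes of the propositions $T_{n,m}$. It is *sound* if all its programs are unitary processes.

This definition is liberal. An isometry is a set of columns of a gate, and the amplitudes of a normalized superposition are one column. A gate may be used several times, inverted, or controlled. An ancilla may be prepared and later projected away. The set of schemes may be selected by any condition, decidable or not.

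A higher-order primitive is just an abbreviation for a proof. Suppose there are finitely many primitives, each a fixed linear combination of polymorphic wirings, to be used at any type. Then the field is finitely generated. With countably many primitives, it is countable.

The next proposition shows that the choice of connectives is immaterial. Any language whose denotations are polynomial in its gates defines a discipline.

**Proposition 2.3 (Polynomials).** *Let $K$ be a subfield of $\mathbb C$. The denotations of the schemes of $T_{n,m}$ with constants in $K$ are exactly the families of $n$-linear maps whose coefficients are polynomials over $K$ in the entries of the gates and their conjugates.*

*Proof.* Each proof constructor is interpreted by sums and products of coordinates and scalars, so the denotation of a scheme is polynomial.

Conversely, let $f$ be a variable of type $\mathcal Q\multimap\mathcal Q$. Applying $f$ to a basis vector and projecting gives a proof of $\top$ that denotes an entry of $f$. Iterated projections give the coordinates of the last argument in the same way. With $\delta_\top$ we multiply a basis vector of $\mathcal Q^{\otimes m}$ by one entry of each argument. With $\bullet$ and $+$ we form any combination of these terms with polynomial coefficients. ∎

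In particular, every unitary process is the denotation of a proof.

### 2.3. Quantum control and quantum languages

The search for a logic of quantum programs that started from the connective $\odot$ is surveyed in [9]. At first order, isometries have been characterized by realizability and orthogonality conditions [10, 11]. At higher order, several calculi with quantum control have appeared recently: those of Abramsky and Jagadeesan [12, 13], of Hirata and Tsukada [14], and of Barsse, Péchoux, and Perdrix [15], and the unitary linear logic of Lamiroy, Valiron, and Vilmart [16]. Our theorems apply to any system of this kind that certifies unitarity without inspecting the amplitudes of its gates.

The processes themselves come from the study of indefinite causal order [3, 17]. Unitary processes with two slots were classified by Barrett, Lorenz, and Oreshkov [5] and by Yokojima, Quintino, Soeda, and Murao [6]. With three slots, there is a unitary process [8, 18] outside the class of circuits with quantum control of causal order [19]. Such an example shows that one language is incomplete, but it can be added as a new primitive. Routed circuits [7] contain this example and all circuits with quantum control of causal order [20], and were conjectured to be complete. We know of no earlier obstruction that applies to all choices of primitives.

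The encoding of equations by points and lines in Section 5 is due to von Staudt. It underlies the universality theorems of Mnëv [21] and Vakil [22]. Fritz [23] used configurations of orthogonal projectors to encode group presentations. An arithmetic obstruction to finite universality was used for nonlocal boxes by Dupuis et al. [24]. What is new here is the way unitarity forces such configurations, in Sections 3 and 4.

## 3. The order of calls

### 3.1. Two slots

We start from the classification of processes with two slots.

**Theorem 3.1 ([5, 6]).** *Let $F$ be a unitary process with two slots. There are orthogonal decompositions $H=H_1\oplus H_2=H'_1\oplus H'_2$ and unitary maps $W_j,W'_j$ such that*

$$F(U,V)=W_3(V\otimes I)W_2(U\otimes I)W_1\ \oplus\ W'_3(U\otimes I)W'_2(V\otimes I)W'_1 .$$

*The first summand maps $H_1$ onto $H'_1$, and the second maps $H_2$ onto $H'_2$. Either may be absent.*

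Thus a sound discipline with field $\mathbb Q(i)$ captures all the unitary processes with two slots.

Let $P$ be the projector on $H_1$. Let $\alpha(U)=F(I,I)^*F(U,I)$ and $\beta(V)=F(I,I)^*F(I,V)$. By the theorem, $\alpha$ and $\beta$ are unital $*$-homomorphisms, their values commute with $P$, and

$$F(I,I)^*F(U,V)=P\,\beta(V)\alpha(U)+(I-P)\,\alpha(U)\beta(V).\tag{1}$$

The projector $P$ need not be unique, so we replace it with a canonical one.

Let now $F$ have any number of slots. We write $F[x{:}U,z{:}W]$ for its value when the slots mentioned receive the matrices mentioned, and all the others receive $I$. If $w$ assigns unitary matrices to some slots other than $y$, we let

$$\iota_y^{w}(\sigma)=F[w]^*\,F[w,y{:}\sigma].$$

This is the observable $\sigma$ of the slot $y$, seen from the input. We omit $w$ when it is empty. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. By (1), the operators $\iota_y^w(\sigma_j)$ are self-adjoint.

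**Definition 3.2 (Order projector).** For distinct slots $x$ and $y$, let

$$\Delta_{xy}=\sum_{i,j=1}^3\big(\iota_y^{x:\sigma_i}(\sigma_j)-\iota_y(\sigma_j)\big)^2,$$

and let $N_{xy}$ be the orthogonal projector on the range of $\Delta_{xy}$. We write $\Delta_{xy}^{z:W}$ and $N_{xy}^{z:W}$ for the same operators, computed after a third slot $z$ is filled with a unitary $W$. The pair $\{x,y\}$ is *strict* if $N_{xy}+N_{yx}=I$.

The range of $N_{xy}$ is the part of the input space on which $x$ influences $y$.

**Proposition 3.3 (Exclusion).** *In every unitary process, $N_{xy}N_{yx}=0$, and $N_{xy}$ commutes with all the operators $\iota_x(\sigma)$.*

*Suppose moreover that the process obtained by filling the other slots with $I$ is written in the form (1), with $U$ in slot $x$ and $V$ in slot $y$, and that some commutator $[\alpha(U),\beta(V)]$ is invertible. Then $N_{xy}=P$ and $N_{yx}=I-P$.*

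*Proof.* We have $\iota_x=\alpha$ and $\iota_y=\beta$. For a unitary $U$, equation (1) gives

$$\iota_y^{x:U}(\sigma)-\iota_y(\sigma)=\alpha(U)^*\,[\beta(\sigma),\alpha(U)]\,P .$$

The Pauli matrices and $I$ span all $2\times 2$ matrices. Hence

$$\ker\Delta_{xy}=\{\psi\mid[\alpha(U),\beta(V)]P\psi=0\text{ for all matrices }U,V\}.$$

This kernel contains $\ker P$, so $N_{xy}\le P$. In the same way $N_{yx}\le I-P$. Both are equalities when some commutator is invertible.

The identity

$$[\alpha(U),\beta(V)]\,\alpha(U')=[\alpha(UU'),\beta(V)]-\alpha(U)[\alpha(U'),\beta(V)]$$

shows that the kernel is invariant under every $\alpha(U')$. These operators are closed under adjoints, so they commute with $N_{xy}$. ∎

### 3.2. Perturbations

All neighbourhoods below are taken in $\mathcal U_{n,m}$. We call a function on such a neighbourhood *regular* if it is a quotient of two polynomials over $\mathbb Q(i)$ in the coefficients of the process and their conjugates, and its denominator does not vanish there. A matrix is regular if its entries are.

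**Proposition 3.4 (Continuity).** *If $\{x,y\}$ is strict in $F$, then, on a neighbourhood of $F$, it remains strict, and $N_{xy}$ is regular and has constant rank.*

*Proof.* The operators $\Delta_{xy}$ and $\Delta_{yx}$ are polynomial in the coefficients and their conjugates, so their ranks do not decrease near $F$. By Proposition 3.3, the sum of these ranks is at most $\dim H$, and it equals $\dim H$ at $F$. So both ranks are constant near $F$, and the pair remains strict.

Choose columns of $\Delta_{xy}$ that form a basis of its range at $F$, and let $J$ be the matrix made of these columns. Near $F$, we have $N_{xy}=J(J^*J)^{-1}J^*$. ∎

If $y$ is always called before $z$, one expects that $x$ cannot be both before $y$ and after $z$. The next proposition shows that this property, once true, is stable.

**Proposition 3.5 (Transitivity).** *Let $x,y,z$ be distinct slots. Assume that, in $F$, the pairs $\{x,y\}$ and $\{x,z\}$ are strict, $N_{yz}=I$, and $N_{xy}N_{zx}=0$. Then, on a neighbourhood of $F$,*

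$$N_{xy}N_{zx}=0,\qquad N_{xy}\le N_{xz},\qquad N_{zx}\le N_{yx}.$$

*Proof.* The operator $\Delta_{yz}^{x:U}$ is invertible for the process $F$ and $U=I$. So it is invertible for every process $F'$ close to $F$ and every unitary $U$ close to $I$. Fix such an $F'$.

Apply Proposition 3.3 with the slot $x$ filled with $U$. It gives $\Delta_{zy}^{x:U}=0$, that is,

$$\iota_y^{x:U,\,z:\sigma_l}(\sigma_j)=\iota_y^{x:U}(\sigma_j)\qquad\text{for all }j,l.\tag{2}$$

Both sides are real-analytic in $U$, and the unitary group is connected. So (2) holds for every unitary $U$. Taking $U=I$ and $U=\sigma_i$, we get $\Delta_{xy}^{z:\sigma_l}=\Delta_{xy}$, hence $N_{xy}^{z:\sigma_l}=N_{xy}$.

Now apply Proposition 3.3 with the slot $z$ filled with $\sigma_l$. It shows that $N_{xy}$ commutes with $\iota_x^{z:\sigma_l}(\sigma_j)$. It also commutes with $\iota_x(\sigma_j)$. Therefore it commutes with $\Delta_{zx}$, and so with $N_{zx}$.

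The product $N_{xy}N_{zx}$ is thus a projector. By Proposition 3.4, it depends continuously on $F'$. It vanishes at $F$, so it vanishes near $F$. The two inequalities follow, because the pairs remain strict. ∎

## 4. A unitary proof for each pattern of zeros

Consider a unitary matrix $C$ acting on a control system, with $C_{ba}=0$. A program may call an argument early when the control starts in the state $a$, late when it ends in the state $b$, and in the middle otherwise. The zero guarantees that the argument is never called twice. We use one such argument for each zero, and further arguments to record the two bases of the control system.

### 4.1. The construction

Let $D\ge2$ and $h$ be powers of two. Let $C$ be a unitary matrix on $\mathbb C^D\otimes\mathbb C^h$, with blocks $C_{ba}$ of size $h$. We call $a$ a *column* and $b$ a *row*. Let $Z$ be a set of pairs $(b,a)$ such that $C_{ba}=0$. Let $k$ be the least odd number with $k\geq|Z|$, and let

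$$R=(\mathbb C^2)^{\otimes k},\qquad H=\mathbb C^D\otimes\mathbb C^h\otimes R.$$

There are $n=2\cdot3^D+|Z|$ slots, of three kinds:

- an *early* slot for each function from the columns to $\{0,1,2\}$;
- a *late* slot for each function from the rows to $\{0,1,2\}$;
- a *mobile* slot for each element of $Z$.

The matrix in a mobile slot acts on a qubit of $R$ reserved for this slot. The matrix in an early or late slot acts on $R$ through the unital $*$-homomorphism that maps $\sigma_1$ to $\sigma_1^{\otimes k}$ and $\sigma_3$ to $\sigma_3^{\otimes k}$. This homomorphism exists because these two operators anticommute.

For a column $a$, let $E_a$ be the operator on $R$ that applies successively

1. the early slots $x$ with $x(a)=0$,
2. the mobile slots of column $a$,
3. the early slots with $x(a)=1$,
4. the early slots with $x(a)=2$.

For a row $b$, let $L_b$ be the operator that applies successively

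1. the late slots $y$ with $y(b)=0$,
2. the late slots with $y(b)=1$,
3. the mobile slots of row $b$,
4. the late slots with $y(b)=2$.

Within each group, slots are applied in lexicographic order. Let $M_{ba}$ apply the mobile slots that are neither in row $b$ nor in column $a$. We define

$$F_C=\sum_{(b,a)\notin Z}|b\rangle\langle a|\otimes C_{ba}\otimes L_b\,M_{ba}\,E_a .$$

Each slot occurs exactly once in each term, so $F_C$ is $n$-linear.

**Proposition 4.1 (Unitarity).** *The map $F_C$ is a unitary process.*

*Proof.* Fill the slots with unitary operators, possibly with auxiliary systems. Those in the mobile slots act on distinct systems, so they commute. Let $U_Z$ be their product, $U^b$ the product of those of row $b$, and $U_a$ the product of those of column $a$.

For $(b,a)\notin Z$, no mobile slot is both in row $b$ and in column $a$, so $M_{ba}=(U^b)^{-1}U_ZU_a^{-1}$. For $(b,a)\in Z$, we have $C_{ba}=0$. Hence the value of $F_C$ is

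$$\Big(\sum_b|b\rangle\langle b|\otimes I\otimes L_b(U^b)^{-1}\Big)\ \big(C\otimes U_Z\big)\ \Big(\sum_a|a\rangle\langle a|\otimes I\otimes U_a^{-1}E_a\Big),$$

which is a product of three unitary operators. ∎

This factorization also shows that $F_C$ can be run by an ordinary circuit, given controlled calls to the arguments and to their inverses.

Define the following projectors on $H$, all of rank $d=h\,2^k$:

$$\Pi_a=|a\rangle\langle a|\otimes I\otimes I,\qquad\Pi'_b=(C\otimes I)^*\,(|b\rangle\langle b|\otimes I\otimes I)\,(C\otimes I).$$

**Proposition 4.2 (Orders).** *In $F_C$, every pair $\{x,y\}$ of slots that are not both mobile is strict.*

- *If one of the two slots is early, $N_{xy}$ is the sum of the $\Pi_a$ over the columns in which $x$ is applied before $y$.*
- *If one of them is late, $N_{xy}$ is the sum of the $\Pi'_b$ over the rows in which $x$ is applied before $y$.*

*Proof.* If one slot is early, the order of the two slots in the term $(b,a)$ depends only on $a$. If one is late, it depends only on $b$. Fill the other slots with $I$. The value at $(I,I)$ is $C\otimes I$, and we obtain the form (1), where $P$ is the announced sum and $\alpha,\beta$ are the actions of the two slots on $R$.

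The operator $\sigma_1^{\otimes k}$ anticommutes with $\sigma_3^{\otimes k}$, and also with $\sigma_3$ on any single qubit. So some commutator is invertible, and Proposition 3.3 applies. ∎

### 4.2. Rigidity

**Theorem 4.3 (Rigidity).** *On a neighbourhood of $F_C$, there are regular orthogonal projectors $A_1,\dots,A_D$ and $B_1,\dots,B_D$ of rank $d$ such that:*

1. *the $A_a$ are pairwise orthogonal and sum to $I$, and so do the $B_b$;*
2. *$B_bA_a=0$ for every $(b,a)\in Z$;*
3. *at $F_C$, we have $A_a=\Pi_a$ and $B_b=\Pi'_b$.*

*Proof.* We apply Propositions 3.4 and 3.5 finitely many times, and intersect the neighbourhoods. Their hypotheses at $F_C$ are read from Proposition 4.2.

*The projectors $A_a$.* Let $y,z$ be distinct early slots such that $y\le z$ pointwise. Then $y$ is applied before $z$ in every column, so $N_{yz}=I$ at $F_C$. For a third early slot $x$, no column has both $x$ before $y$ and $z$ before $x$. Proposition 3.5 gives, near $F_C$,

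$$N_{xy}\le N_{xz}\qquad\text{and}\qquad N_{zx}\le N_{yx}.\tag{3}$$

Let $S$ be a set of columns. Call a pair $(x,y)$ of early slots an *$S$-pair* if $x(a)<y(a)$ for $a\in S$ and $x(a)>y(a)$ for $a\notin S$. For an $S$-pair, $N_{xy}$ has rank $d|S|$.

Suppose two $S$-pairs differ in a single value of $x$ or of $y$. The two functions that differ are then comparable pointwise. By (3), one of the two projectors is below the other. They have the same rank, so they are equal. Any two $S$-pairs are connected by such changes, because each term of the sequence $(0,1),(0,2),(1,2)$ differs from the next in a single place. Thus $N_{xy}$ is the same projector $A_S$ for all $S$-pairs.

If $(x,y)$ is an $S$-pair, then $(y,x)$ is an $S^c$-pair. By strictness, $A_{S^c}=I-A_S$.

Let $p$ be the early slot with constant value $1$. Let $s_S$ be the early slot with value $0$ on $S$ and $2$ elsewhere, so that $A_S=N_{s_Sp}$. If $S\subseteq S'$, then $s_{S'}\le s_S$, and (3) gives $A_S\le A_{S'}$.

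Put $A_a=A_{\{a\}}$. For $a'\neq a$, we get $A_{a'}\le A_{\{a\}^c}=I-A_a$. So these projectors are pairwise orthogonal. Their ranks add up to $\dim H$, so they sum to $I$.

*The projectors $B_b$.* The same argument, for the late slots and the rows, gives the $B_b$. Let $q$ be the late slot with constant value $1$, and let $t_b$ be the late slot with value $2$ at $b$ and $0$ elsewhere. Then $(q,t_b)$ is a $\{b\}$-pair, so $B_b=N_{qt_b}$.

*The zeros.* Let $e=(b,a)$ be a mobile slot, and let $s=s_{\{a\}}$. At $F_C$, we have $N_{ep}=\Pi_a$ and $N_{qe}=\Pi'_b$. We use Proposition 3.5 three times.

- Take $(x,y,z)=(p,s,e)$. The slot $s$ is always applied before $e$, and $N_{ps}N_{ep}=(I-\Pi_a)\Pi_a=0$ at $F_C$. Hence $N_{ep}\le N_{sp}=A_a$ near $F_C$. The ranks are equal, so $N_{ep}=A_a$.
- Take $(x,y,z)=(q,e,t_b)$. The slot $e$ is always applied before $t_b$, and $N_{qe}N_{t_bq}=\Pi'_b(I-\Pi'_b)=0$ at $F_C$. Hence $N_{qe}\le N_{qt_b}=B_b$ near $F_C$. The ranks are equal, so $N_{qe}=B_b$.
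- Take $(x,y,z)=(e,p,q)$. The slot $p$ is always applied before $q$, and $N_{ep}N_{qe}=\Pi_a\Pi'_b=0$ at $F_C$, because $C_{ba}=0$. Hence $N_{ep}N_{qe}=0$ near $F_C$.

Therefore $A_aB_b=0$ near $F_C$. ∎

## 5. Expressing equations

A *system* $\Sigma$ is a finite set of equations of the forms $u\cdot v=w$ and $u+v=w$, over a finite set of variables that contains a symbol $1$. A *solution* assigns square matrices of a common size to the variables, and the identity to $1$. It is *invertible* if all these matrices are. We always include in $\Sigma$ the equations $u\cdot1=u$ and $1\cdot u=u$, for each variable $u$. This does not change the solutions.

**Theorem 5.1 (Universality).** *For every system $\Sigma$, there are numbers $n$, $m_0$, and $k$ with the following property.*

*Let $\xi$ be an invertible solution of size $h=2^j$. There are a process $F\in\mathcal U_{n,m_0+j}$, a neighbourhood $\mathcal O$ of $F$, and regular matrices $\Xi_u$ on $\mathcal O$, of size $d=h\,2^k$, such that:*

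1. *for every $F'\in\mathcal O$, the matrices $\Xi_u(F')$ form an invertible solution of $\Sigma$;*
2. *the family $(\Xi_u(F))_u$ is simultaneously conjugate to $(\xi_u\otimes I)_u$.*

*Proof.* We proceed in three steps.

*Points and lines.* A *point* $\pi$ is a column $c_\pi=(t_1,t_2,t_3)$ of three blocks of size $h$. A *line* $\ell$ is a linear equation $c_\ell^*t=0$ on points, where $c_\ell$ is also a column of three blocks. We take the following points and lines, and declare some pairs *incident*.

- For each variable $u$ and each $1\le i<j\le3$, take the line $\ell^u_{ij}$ of equation $t_j-\xi_ut_i=0$.
- For each equation $u\cdot v=w$, take the point $(I,\xi_v,\xi_w)$, incident to $\ell^v_{12}$, $\ell^u_{23}$, and $\ell^w_{13}$.
- For each equation $u+v=w$, take a new line $\ell$ of equation $t_3-\xi_ut_1-\xi_vt_2=0$, and three points:
  - $(I,0,\xi_u)$, incident to $\ell$ and $\ell^u_{13}$;
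  - $(0,I,\xi_v)$, incident to $\ell$ and $\ell^v_{23}$;
  - $(I,I,\xi_w)$, incident to $\ell$, $\ell^1_{12}$, and $\ell^w_{13}$.

As $\xi$ is a solution, $c_\ell^*c_\pi=0$ for every incident pair. Each block is either zero or invertible, and the places of the zero blocks depend only on $\Sigma$.

*The matrix $C$.* List all the points and lines as $c_1,\dots,c_r$. They form a matrix with three block rows and $r$ block columns. For each pair $a<a'$ that has not been declared incident, add a block row with $I$ in column $a$, with $-c_a^*c_{a'}$ in column $a'$, and with zeros elsewhere. The block columns are now pairwise orthogonal, and each has rank $h$.

Replace each block column $c$ with $c\,(c^*c)^{-1/2}$. Zero blocks remain zero, and invertible blocks remain invertible. Add zero rows until the number $D$ of block rows is a power of two. Complete the resulting isometry to a unitary matrix $C$.

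Let $Z$ be the set of positions, in the first $r$ columns, that were explicitly set to zero in this construction. Both $D$ and $Z$ depend only on $\Sigma$. Hence so do the numbers $n$ and $k$ of Section 4, and $m_0=k+\log_2D$. We take $F=F_C$. Note that if $\ell$ and $\pi$ are incident and $b>3$, then $(b,\ell)$ or $(b,\pi)$ belongs to $Z$.

*Reading a solution.* Take the projectors of Theorem 4.3, and use the same names for their ranges. For $i\le3$, a point $\pi$, and a line $\ell$, consider the maps

$$B_iA_\pi:A_\pi\to B_i\qquad\text{and}\qquad A_\ell B_i:B_i\to A_\ell .$$

Those that correspond to zero blocks vanish, by Theorem 4.3. The others are invertible at $F$, and we choose $\mathcal O$ so that they remain invertible.

For an incident pair, we have $A_\ell A_\pi=0$, and $A_\ell B_bA_\pi=0$ for all $b>3$. Since the $B_b$ sum to $I$,

$$\sum_{i=1}^3(A_\ell B_i)(B_iA_\pi)=0.\tag{4}$$

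For $\ell=\ell^u_{ij}$, define the invertible map

$$u_{ji}=-(A_\ell B_j)^{-1}(A_\ell B_i):B_i\to B_j .$$

By (4), every point $\pi$ incident to this line satisfies $B_jA_\pi=u_{ji}\,B_iA_\pi$.

The point of an equation $u\cdot v=w$ therefore gives $w_{31}=u_{32}v_{21}$. In particular,

$$u_{31}=u_{32}1_{21},\qquad v_{31}=1_{32}v_{21},\qquad 1_{31}=1_{32}1_{21}.$$

It follows that $w_{31}=u_{31}\,1_{31}^{-1}\,v_{31}$.

For the line $\ell$ of an equation $u+v=w$, let $\lambda_i=-(A_\ell B_3)^{-1}(A_\ell B_i)$ for $i=1,2$. By (4), its three points give, in turn,

$$\lambda_1=u_{31},\qquad\lambda_2=v_{32},\qquad w_{31}=\lambda_1+\lambda_2\,1_{21}.$$

Hence $w_{31}=u_{31}+v_{31}$.

So the endomorphisms $\Xi_u=1_{31}^{-1}u_{31}$ of $B_1$ form an invertible solution of $\Sigma$. For each of the subspaces involved, take as a basis a fixed set of columns of its projector, shrinking $\mathcal O$ if necessary. In these bases, all the maps above are regular matrices.

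Finally, at $F$, identify $A_a$ with $\mathbb C^h\otimes R$ through $|a\rangle$, and $B_b$ with $\mathbb C^h\otimes R$ through $|b\rangle$ and $C^*$. Then $A_\ell B_i$ becomes $C_{i\ell}^*\otimes I$. The normalizing factor of the column $\ell$ cancels in the definition of $u_{ji}$, which becomes $\xi_u\otimes I$. So does $\Xi_u$. ∎

## 6. Application to quantum programming languages

### 6.1. Programs come in rational families

**Proposition 6.1 (Rational families).** *Let $\mathcal O$ and $\Xi$ be as in Theorem 5.1, where $\mathcal O$ is open and may be replaced with any smaller open neighbourhood of $F$. Suppose that a sound discipline with field $K$ has a program $F_0\in\mathcal O$.*

*Then there are a point $\theta_0\in\mathbb R^\nu$ and matrices $Y_u(\theta)$ of rational functions over $K$, defined at $\theta_0$, such that:*

1. *$Y_u(\theta_0)=\Xi_u(F_0)$;*
2. *for every real $\theta$ near $\theta_0$, there is $F_\theta\in\mathcal O$ such that $Y_u(\theta)=\Xi_u(F_\theta)$ for all $u$.*

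*Proof.* The program $F_0$ is an instance of a scheme. For each gate of this scheme, choose $\omega\in\mathbb Q(i)$ of modulus $1$ such that $-\omega$ is not an eigenvalue of its value. This value then has the form

$$\omega\,(I+i\Theta)(I-i\Theta)^{-1},$$

with $\Theta$ self-adjoint. Let $\theta$ list the real coordinates of all these matrices $\Theta$. The entries of the gates, and their conjugates, are rational functions of $\theta$ over $\mathbb Q(i)$.

Let $F_\theta$ be the corresponding instance. By Proposition 2.3, its coefficients and their conjugates are rational functions of $\theta$ over $K$. By soundness, $F_\theta$ is a unitary process for every real $\theta$. So it lies in $\mathcal O$ for $\theta$ near $\theta_0$. We take $Y_u(\theta)=\Xi_u(F_\theta)$. ∎

### 6.2. Finitely many primitives

**Theorem 6.2 (No finite universal set).** *There is a number $n$ with the following property. For every sound discipline whose field is finitely generated, there are a number $m$ and a unitary proof of $T_{n,m}$ that is not a limit of programs of this discipline.*

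*Proof.* Let $\Sigma$ express the Baumslag–Solitar relation $tu=u^2t$, through the equations

$$t\cdot u=v,\qquad u\cdot u=w,\qquad w\cdot t=v .$$

Let $n$ be given by Theorem 5.1.

Let $K$ be the field of the discipline, and let $K_0$ be the field of its algebraic elements. As $K$ is finitely generated, $K_0$ has finite degree over $\mathbb Q$. Choose a power of two $h$ such that

$$\varphi(2^h-1)>h\,[K_0:\mathbb Q],$$

where $\varphi$ is Euler's function. This is possible because $\varphi(N)\ge\sqrt{N/2}$. Let $\zeta$ be a primitive root of unity of order $2^h-1$. Its minimal polynomial over $K$ has algebraic coefficients, so they lie in $K_0$. Hence the degree of $\zeta$ over $K$ is greater than $h$.

Let $\xi_u$ be the diagonal matrix with entries $\zeta^{2^l}$, for $l\in\mathbb Z/h\mathbb Z$. Let $\xi_t$ map the basis vector $l+1$ to the basis vector $l$. Then $\xi_t\xi_u\xi_t^{-1}=\xi_u^2$, which defines an invertible solution of $\Sigma$. Take $F$, $\mathcal O$, and $\Xi$ from Theorem 5.1.

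Everywhere on $\mathcal O$, the invertible matrix $\Xi_u$ is conjugate to its square. So squaring permutes its eigenvalues, of which there are at most $d$. Each eigenvalue therefore satisfies $\lambda^{2^{d!}-1}=1$. The characteristic polynomial of $\Xi_u$ thus takes finitely many values. It is continuous, so after shrinking $\mathcal O$ it is constant, equal to

$$\chi(X)=\prod_{l\in\mathbb Z/h\mathbb Z}\big(X-\zeta^{2^l}\big)^{2^k}.$$

Suppose the discipline has a program in $\mathcal O$. In Proposition 6.1, take $\theta$ with rational coordinates, close to $\theta_0$. Then $Y_u(\theta)$ has its entries in $K$, so $\chi$ has its coefficients in $K$. But $\chi$ vanishes at $\zeta$ and has at most $h$ distinct roots. So $\zeta$ has degree at most $h$ over $K$, a contradiction.

Hence $\mathcal O$ contains no program. By Proposition 2.3, $F$ is the denotation of a proof. ∎

### 6.3. Countably many primitives

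A countable set of primitives can be dense, so approximation is no longer the issue. Exact completeness still fails, at one fixed proposition.

**Theorem 6.3 (No countable universal set).** *There are numbers $n$ and $m$ such that every sound discipline whose field is countable misses a unitary proof of $T_{n,m}$.*

*Proof.* Let $\Sigma$ express $uv=vu$ and $v^2=u^3+1$, with auxiliary variables for $u^2$, $u^3$, $u^3+1$, and $uv$. Take $n$ and $m=m_0$ from Theorem 5.1, with $h=1$. Let $\mathcal E$ be the projective elliptic curve $v^2=u^3+1$, with its group law.

Let $K$ be the field of the discipline, and let $\overline K$ be its algebraic closure in $\mathbb C$, which is countable. Choose a point $\xi=(\xi_u,\xi_v)$ of $\mathcal E$ with $\xi_u\notin\overline K$. It defines an invertible solution of $\Sigma$. We prove that the process $F$ of Theorem 5.1 is not a program.

Suppose it is, and apply Proposition 6.1 with $F_0=F$. The rational matrices $Y_u$ and $Y_v$ satisfy

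$$Y_uY_v=Y_vY_u,\qquad Y_v^2=Y_u^3+I$$

on an open subset of $\mathbb R^\nu$. Hence they satisfy these equations on the whole Zariski-open set $\Omega\subseteq\mathbb C^\nu$ where they are defined. For $\theta\in\Omega$, the two matrices can be triangularized together. Their pairs of diagonal entries $(u_l,v_l)$, for $1\le l\le d$, are points of $\mathcal E$.

The multiset of these points is a morphism from $\Omega$ to the $d$-th symmetric power of $\mathcal E$. Indeed, the coefficients of

$$\det(I+X_1Y_u+X_2Y_v)=\prod_l(1+X_1u_l+X_2v_l)$$

are regular on $\Omega$, and, in characteristic zero, they generate the symmetric polynomials in the pairs $(u_l,v_l)$. Adding the $d$ points in the group $\mathcal E$ gives a morphism $s:\Omega\to\mathcal E$.

Every rational map from a line to an elliptic curve is constant. Restricting $s$ to the line through any two points of $\Omega$, we see that $s$ is constant.

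At a point of $\Omega\cap\mathbb Q^\nu$, the two matrices have their entries in $K$. So the value of $s$ lies in $\mathcal E(\overline K)$. At $\theta_0$, the matrices are $\xi_uI$ and $\xi_vI$, so this value is the multiple $d\cdot\xi$. Multiplication by $d$ is a finite morphism defined over $\mathbb Q$. Therefore $\xi\in\mathcal E(\overline K)$, a contradiction. ∎

### 6.4. Routed circuits

Routed circuits [7] describe processes by directed graphs that may have cycles. Each wire carries a Hilbert space split into sectors. The transitions between sectors allowed at a node are grouped into disjoint branches.

In a *routed circuit of unitaries*, each branch of each node receives an arbitrary unitary matrix of the appropriate size. At a node that hosts a slot, each branch receives instead a map $U\mapsto V'(U\otimes I)V$, with $V$ and $V'$ arbitrary unitary matrices. The process is obtained by contracting the wires.

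A graph is *valid* if it satisfies two combinatorial conditions, called bi-univocality and weak loops. Neither mentions these matrices. The main theorem of [7] states that, on a valid graph, every choice of the matrices yields a unitary process.

The authors of [7] conjecture that their construction reaches all the processes that have a unitary extension. We call *unitary form* of this conjecture the statement that every unitary process is itself a routed circuit of unitaries on a valid graph.

**Corollary 6.4 (Routed circuits).** *The unitary form of the routed circuit conjecture is false. Some unitary process with qubit slots is not even a limit of routed circuits of unitaries on valid graphs.*

*Proof.* Fix a valid graph and the dimensions of its sectors. The coefficients of the resulting process are polynomials, with integer coefficients, in the entries of independent unitary matrices. By Proposition 2.3, they define a scheme. By the theorem of [7], all its instances are unitary. These schemes form a sound discipline with field $\mathbb Q(i)$, and Theorem 6.2 applies. ∎

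The corollary remains true if we add the inverses of the gates, all reversible classical processes, and any finite list of further unitary primitives, since the field stays finitely generated.

## 7. Conclusion

We have shown that unitarity, unlike linearity, cannot be captured by rules that are indifferent to the values of the gates. At second order, unitarity already forces arbitrary algebraic equations between amplitudes. No finite set of primitives approximates all unitary programs, and no countable set expresses them all.

Several questions remain.

First, our theorems do not exclude a complete type system whose side conditions test equations between the amplitudes of different gates. They show that, with countably many primitives, such conditions cannot be avoided.

Then, the theorems concern languages that guarantee unitarity. A language with discarding may have a program that is unitary only for special values of its gates, because the discarded system happens to be disentangled for these values. Our argument says nothing about such programs. In particular, it leaves open the weaker reading of the conjecture of [7], in which a unitary process may be recovered from a larger routed circuit by preparing and discarding ancillas.

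Finally, the number of slots in our examples is fixed but very large. By Theorem 3.1, at least three slots are needed. We do not know whether three are enough.

## References

[1] A. Díaz-Caro and G. Dowek. A new connective in natural deduction, and its application to quantum computing. *Theoretical Computer Science* 957, 113840, 2023.

[2] A. Díaz-Caro and G. Dowek. A linear linear lambda-calculus. *Mathematical Structures in Computer Science* 34, 2024.

[3] G. Chiribella, G. M. D'Ariano, P. Perinotti, and B. Valiron. Quantum computations without definite causal structure. *Physical Review A* 88, 022318, 2013.

[4] A. Barenco et al. Elementary gates for quantum computation. *Physical Review A* 52, 3457, 1995.

[5] J. Barrett, R. Lorenz, and O. Oreshkov. Cyclic quantum causal models. *Nature Communications* 12, 885, 2021.

[6] W. Yokojima, M. T. Quintino, A. Soeda, and M. Murao. Consequences of preserving reversibility in quantum superchannels. *Quantum* 5, 441, 2021.

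[7] A. Vanrietvelde, N. Ormrod, H. Kristjánsson, and J. Barrett. Consistent circuits for indefinite causal order. arXiv:2206.10042.

[8] M. Araújo, A. Feix, M. Navascués, and Č. Brukner. A purification postulate for quantum mechanics with indefinite causal order. *Quantum* 1, 10, 2017.

[9] A. Díaz-Caro. Towards a computational quantum logic: an overview of an ongoing research program. arXiv:2504.07609, 2025.

[10] A. Díaz-Caro, M. Guillermo, A. Miquel, and B. Valiron. Realizability in the unitary sphere. In *LICS*, 2019.

[11] A. Díaz-Caro and O. Malherbe. Quantum control in the unitary sphere: Lambda-S₁ and its categorical model. *Logical Methods in Computer Science* 18(3), 2022.

[12] S. Abramsky and R. Jagadeesan. Essential unitarity for higher-order quantum computation. arXiv:2606.04080, 2026.

[13] S. Abramsky and R. Jagadeesan. Granthi: higher-order quantum programming via unitary wiring. arXiv:2608.20443, 2026.

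[14] K. Hirata and T. Tsukada. Causality in pure quantum computation with quantum control. arXiv:2607.15926, 2026.

[15] K. Barsse, R. Péchoux, and S. Perdrix. Higher-order programs with indefinite causal orders: a linear approach to coherent control of quantum processes. arXiv:2607.09534, 2026.

[16] J. Lamiroy, B. Valiron, and R. Vilmart. Intuitionistic unitary linear logic: a proof-theoretical approach to purely quantum higher-order. arXiv:2609.02661, 2026.

[17] O. Oreshkov, F. Costa, and Č. Brukner. Quantum correlations with no causal order. *Nature Communications* 3, 1092, 2012.

[18] Ä. Baumeler and S. Wolf. The space of logically consistent classical processes without causal order. *New Journal of Physics* 18, 013036, 2016.

[19] J. Wechs, H. Dourdent, A. A. Abbott, and C. Branciard. Quantum circuits with classical versus quantum control of causal order. *PRX Quantum* 2, 030335, 2021.

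[20] M. Grothus, A. A. Abbott, A. Vanrietvelde, and C. Branciard. Routing quantum control of causal order. arXiv preprint, 2025.

[21] N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Mathematics 1346, 1988.

[22] R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. *Inventiones Mathematicae* 164, 2006.

[23] T. Fritz. Quantum logic is undecidable. *Archive for Mathematical Logic* 60, 2021.

[24] F. Dupuis, N. Gisin, A. Hasidim, A. A. Méthot, and H. Pilpel. No nonlocal box is universal. *Journal of Mathematical Physics* 48, 082107, 2007.
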